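\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\F}{{\bf F}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\qp}{{\bf Q}_p}
\newcommand{\zp}{{\bf Z}_p}
\newcommand{\AH}{\mathcal{E}}
\newcommand{\mf}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma2}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Generators of local unit groups via the Artin--Hasse exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be an odd prime and $E$ a finite unramified extension of $\qp$. Sharifi found explicit Galois module generators for the Teichm\"uller eigenspaces of the higher unit groups of $E(\mu_{p^n})$, and he showed that at most one of them can be omitted. We give a short proof of both results. It takes place in $E(\mu_{p^n})$ itself and rests on three identities for the Artin--Hasse exponential and a counting argument.
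\end{abstract}

\section{Introduction} \label{intro}

Let $p$ be an odd prime, $E$ a finite unramified extension of $\qp$, and $\zeta$ a primitive $p^n$th root of unity with $n \ge 2$. The Galois group of $F = E(\zeta)$ over $\qp$ is
$$
	\Delta \times \Gamma \times \Phi,
$$
where $\Phi = \Gal(F/\qp(\zeta))$, and where $\Delta$ and $\Gamma$ are the subgroups of $\Gal(F/E)$ of orders $p-1$ and $p^{n-1}$. Write $\omega$ for the Teichm\"uller character of $\Delta$, and choose $r$ with $2 \le r \le p$. The $\omega^r$-eigenspace $V_i$ of the $i$th unit group $U_i$ of $F$ is a module over $A = \zp[\Gamma \times \Phi]$. Greither \cite{greither} gave a presentation of the pro-$p$ completion of $F^{\times}$ as a Galois module, and Sharifi \cite{sh-cond} used it to find generators of certain of the $V_i$. The main results of Sharifi's later paper \cite[Theorems 4.3.1 and 4.3.3]{sh} treat every $i$. They give an explicit set of at most $n+1$ generators of $V_i$, and they assert that a generating subset of it omits at most one element.

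We prove these results, for the same generators, as Theorems \ref{gens} and \ref{mingens}. The second comes out in a somewhat stronger form, as a lower bound on the size of an arbitrary generating set.

The proof in \cite{sh} begins in the field of norms. It determines how deep in the filtration an element with a given leading term in the group ring can lie, descends to $F$ by means of norm computations in the cyclotomic tower, and obtains minimality by analyzing the relations among the generators. We need none of these steps. In Section \ref{prelim}, we write $\zeta^{-1}$ as the Artin--Hasse exponential of a prime element $t$. The exponentials of monomials in $t$ are eigenvectors for $\Delta$, and the actions of $\Gamma$ and of $p$ on them are given by two-term formulas. These formulas show directly that the proposed generators lie in $V_i$ (Sections \ref{spec} and \ref{refined}). In particular, the elements for $r = p-1$, which require a long induction in \cite[Theorem 4.2.2]{sh}, are handled by a telescoping sum. In Section \ref{gen}, we prove generation by comparing $V_i$ with $pV_{\lceil i/p \rceil}$. We prove minimality, without reference to the form of the generators, by counting $\Gamma$-fixed vectors in $V_i/pV_i$.

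The generators, the function $\phi$ below, and the idea of producing deep units by cancellation against $p$th powers are Sharifi's (see \cite{sh-cond} and \cite[Section 3.2]{sh}). Bases of principal units made from Artin--Hasse exponentials go back to Shafarevich \cite{shaf}; see \cite{ddr} for their use in eigenspaces. The prime element $t$ is familiar from Dwork's splitting functions. The fixed vectors are built from products introduced by Sen \cite{sen}. No result of \cite{greither}, \cite{sh-cond} or \cite{sh} is used in our proofs. Numbered references to \cite{sh} are to the arXiv version.

\section{Preliminaries} \label{prelim}

\numberwithin{equation}{section}

Put $d = p-1$ and $e = p^{n-1}d$. Then $e$ is the ramification index of $F$, and $e \ge 2p^{n-1} \ge 2p$. Let $\mf$ be the maximal ideal of $F$ and $\F_q$ its residue field. The \emph{level} of $z \in U_1$ is the valuation of $z-1$. Let $\varphi \in \Phi$ be the Frobenius, and let $\gamma \in \Gamma$ raise $\zeta$ to the power $1+p$. Set
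$$
	R = \zp[\Phi], \qquad T = \gamma-1, \qquad \rho = p\varphi^{-1}.
$$
We write the groups $V_a$ additively. Congruences modulo $V_a$ are in this notation, while congruences modulo powers of an element of $F$ are taken in the valuation ring.

The Artin--Hasse exponential $\AH(X) = \exp(\sum_{j \ge 0} X^{p^j}/p^j)$ lies in $1+X+X^2\zp[[X]]$ \cite[Section I.9]{fv}, so it defines a bijective isometry $\mf \to U_1$. From its definition, we have
\begin{align}
	\AH(\alpha X) &= \AH(X)^{\alpha} && \text{for } \alpha \in \mu_{p-1}(\zp), \label{AH1} \\
	\AH(X)^{p^k} &\equiv \AH(X^{p^k})(1+pX^{p^{k-1}}) \bmod p^2 && \text{for } k \ge 1, \label{AH2} \\
	\AH(X+Y)/\AH(X) &\equiv 1 + Y(1+X^{p-1}+X^{p^2-1}+\cdots) \bmod Y^2. \label{AH3}
\end{align}
Define $t \in \qp(\zeta)$ by $\AH(t) = \zeta^{-1}$. It is a prime element with $t \equiv 1-\zeta \bmod t^2$.

\begin{lemma2} \label{prime}
	We have $\tau t = \omega(\tau)t$ for $\tau \in \Delta$, and
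	$$
		\gamma t \equiv t(1+t^d-t^{2d}) \bmod t^{2d+2}, \qquad p \equiv -t^e \bmod t^{p^n}.
	$$
\end{lemma2}

\begin{proof}
	The first statement follows from \eqref{AH1}. By \eqref{AH2}, we have $\AH(\gamma t)/\AH(t) = \AH(t)^p \equiv 1+t^p \bmod t^{2p}$. Hence $\gamma t-t$ has valuation $p$, and \eqref{AH3} gives $(\gamma t-t)(1+t^d) \equiv t^p \bmod t^{2p}$. This is the second statement. Finally, $\zeta_p = \AH(t)^{p^{n-1}}$ is a primitive $p$th root of unity, so $(\zeta_p-1)^d \equiv -p \bmod p(\zeta_p-1)$. By \eqref{AH2}, we have $\zeta_p - 1 \equiv t^{p^{n-1}} \bmod t^{2p^{n-1}}$, and the third statement follows.
\end{proof}

Let $C$ be the set of positive integers congruent to $r$ modulo $d$. Since $\Delta$ acts on $U_a/U_{a+1}$ by $\omega^a$, we have $V_a = V_{a+1}$ unless $a \in C$. For $a \in C$ and $\eta \in \F_q$, let $V_a(\eta)$ be the set of $z \in V_a$ with $z \equiv 1+\eta t^a \bmod t^{a+1}$. Taking the leading coefficient $\eta$ identifies $V_a/V_{a+1}$ with $\F_q$ as an $R$-module. We use the standard behavior of $p$th powers in the unit filtration \cite[Section I.5]{fv}:
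\begin{equation} \label{power}
	pV_a \subseteq V_{pa} \ \text{ if } a \le p^{n-1}, \qquad p \colon V_a \xrightarrow{\sim} V_{a+e} \ \text{ if } a > p^{n-1},
\end{equation}
and $\rho V_a(\eta) \subseteq V_{pa}(\eta)$ if $a < p^{n-1}$.

Choose a generator $\xi$ of the $\F_p[\Phi]$-module $\F_q$ with trace $1$, and let $\tilde{\xi}$ be its Teichm\"uller lift. For $a \in C$, put
$$
	x_a = \AH(\tilde{\xi}t^a).
$$
By \eqref{AH1} and Lemma \ref{prime}, we have $x_a \in V_a(\xi)$, so $V_a = Rx_a + V_{a+1}$. As the graded pieces are free over $\F_p[\Phi]$, successive approximation shows that the norm element $N_{\Phi}$ satisfies
\begin{equation} \label{cohtriv}
	N_{\Phi}V_a = V_a^{\Phi}, \qquad \ker(N_{\Phi} \mid V_a) = (\varphi-1)V_a.
\end{equation}

The next two lemmas describe the actions of $T$ and $\rho$ on the $x_a$.

\begin{lemma2} \label{actT}
	Let $a \in C$. Then $TV_a(\eta) \subseteq V_{a+d}(a\eta)$ for all $\eta$. Modulo $V_{a+2d+1}$, we have
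	$$
		Tx_a \equiv \begin{cases}
			0 & \text{if } p \mid a, \\
			x_{a+d}-x_{a+2d} & \text{if } a \equiv 1 \bmod p \text{ and } a > 1, \\
			x_p + (\varphi-1)x_{2p-1} & \text{if } a = 1.
		\end{cases}
	$$
\end{lemma2}

\begin{proof}
	Take $X = \tilde{\xi}t^a$ and $Y = \gamma X - X$. Modulo $t^{a+2d+1}$, Lemma \ref{prime} and \eqref{AH3} give
	$$
		Y \equiv X\bigl((1+t^d-t^{2d})^a-1\bigr), \qquad \gamma x_a/x_a \equiv 1+Y+YX^d,
	$$
	and $YX^d \equiv 0$ unless $a = 1$. Thus $Tx_a \in V_{a+d}(a\xi)$, and the first statement follows by $R$-linearity and continuity. The three congruences follow because $(1+t^d-t^{2d})^p \equiv 1 \bmod t^{2d+1}$.
\end{proof}

\begin{lemma2} \label{actp}
	For $a \in C$ and $k \ge 1$, we have
	$$
		\rho^k x_a \equiv x_{p^ka} - \varphi^{-1}x_{e+p^{k-1}a} \bmod V_{p^n}.
	$$
\end{lemma2}

\begin{proof}
	Apply \eqref{AH2} with $X = \varphi^{-k}(\tilde{\xi})t^a$, and use $p \equiv -t^e \bmod t^{p^n}$ and $2e > p^n$.
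\end{proof}

\section{The unit filtration} \label{filt}

\numberwithin{equation}{subsection}

\subsection{Generators of the eigenspaces} \label{eig}

All generators will be expressed in terms of the following elements. Fix $u \in V_r(\xi)$.
\begin{itemize}
	\item If $r = p-1$, we require that $N_{F/\qp}(u) = 1$, and we fix $v \in E$ with $v \equiv 1+p\tilde{\xi} \bmod p^2$.
	\item If $r = p$, we fix $w \in V_1(-\xi)$, and we require that $u + \rho w \in V_{2p-1}(-\xi)$.
\end{itemize}
For $r = p-1$, we have $\gamma t/t \in V_d(1)$, so \eqref{cohtriv} provides $u \in V_d(\xi)$ with $N_{\Phi}u = \gamma t/t$. Such a $u$ has norm $1$. Moreover, $Tv = 0$, and Lemma \ref{prime} gives
\begin{equation} \label{vcong}
	v \equiv -x_e \bmod V_{p^n}.
\end{equation}
For $r = p$, Lemma \ref{actp} and \eqref{power} give $\rho w \equiv -x_p \bmod V_{2p}$, so the requirement on $u$ is just that
\begin{equation} \label{ucong}
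	u \equiv x_p - x_{2p-1} \bmod V_{2p}.
\end{equation}

The elements $u_{n,r}$, $v$ and $w_n$ of \cite{sh} are chosen so as to have these properties (see its Propositions 3.1.3 and 4.1.6 and Theorem 4.1.7). They also satisfy certain relations, which our proofs do not use. In Section \ref{rel}, we show how to impose those relations.

\subsection{Special elements} \label{spec}

Call $b \in C$ \emph{regular} if either $b = r$, or $b > r$ and $b \not\equiv -1 \bmod p$. Let $\phi(0) < \phi(1) < \cdots$ be the regular numbers. An element of $C$ that is not regular is either $1$ (only for $r = p$) or of the form $pa+d$ with $a \in C$. Write $[b]$ for the least nonnegative residue of $b$ modulo $p$.

\begin{lemma} \label{orbit}
	Let $b = \phi(j)$. Then $T^ju \in V_b\bigl(\frac{[r]!}{[b]!}\xi\bigr)$. If $p \mid b$, then
	$$
		T^ju \equiv [r]!\,(x_b - x_{b+d}) \bmod V_{b+p}.
	$$
\end{lemma}

\begin{proof}
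	For $j = 0$, this is the choice of $u$ and \eqref{ucong}. We pass from $j$ to $j+1$ using Lemma \ref{actT}.

	If $[b] \ge 2$, then $\phi(j+1) = b+d$ and $[b+d] = [b]-1$, and $T$ multiplies the leading coefficient by $[b]$.

	If $[b] = 1$, then $\phi(j+1) = b+d$ is divisible by $p$, so $TV_{b+d} \subseteq V_{b+d+p}$. Modulo this last group, $T^{j+1}u \equiv [r]!\,Tx_b \equiv [r]!\,(x_{b+d}-x_{b+2d})$.

	If $[b] = 0$, then $\phi(j+1) = b+2d$ and $T^{j+1}u \equiv -[r]!\,Tx_{b+d} \bmod V_{b+2d+1}$. This element lies in $V_{b+2d}([r]!\,\xi)$, and $[b+2d]! = (p-2)! \equiv 1 \bmod p$.
\end{proof}

For $b \in C$, set $\xi_b = [r]!\,\xi$ if $b \ne p^n-1$, and $\xi_b = [r]!\,(1-\varphi^{-1})\xi$ if $b = p^n-1$. The second case arises only for $r = p-1$.

\begin{corollary} \label{cancel}
	Let $a \in C$ with $a < p^{n-1}$, let $y \in V_a(\xi_a)$, and let $\phi(j) = pa$. Then $\rho y - T^ju \in V_{pa+d}(\xi_{pa+d})$.
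\end{corollary}

\begin{proof}
	The group $V_{pa+p}$ contains $pV_{a+1}$ and $V_{p^n}$. Modulo this group, Lemmas \ref{actp} and \ref{orbit} give
	$$
		\rho y - T^ju \equiv [r]!\,(x_{pa+d} - \varphi^{-1}x_{e+a}).
	$$
	We have $e+a \ge pa+d$, with equality exactly when $pa+d = p^n-1$.
\end{proof}

\subsection{Refined elements} \label{refined}

Fix $i \in C$ with $i \le p^n$. For $k \ge 0$, let $i_k = \lceil i/p^k \rceil$, and let $\theta_k$ be the least $j$ with $\phi(j) \ge i_k$. Put
$$
	\nu_k = \rho^kT^{\theta_k}u, \qquad \mu_k = \rho^kT^{\theta_k-1}u,
$$
the latter when $\theta_k > 0$. By \eqref{power}, we have $pV_{i_{k+1}} \subseteq V_{i_k}$. Hence $p^kV_{i_k} \subseteq V_i$, and in particular $\nu_k \in V_i$.

Call $m$ \emph{marked} if $i_m - 1 \in C$. In this case $p^m \nmid i$, so there is a largest $k < m$ with $p \nmid i_k$, which we denote by $\sigma(m)$. For $\sigma(m) < k < m$, we have $i_k = pi_{k+1}$, so $k$ is marked too. For $\sigma(m) \le k < m$, the number $p(i_{k+1}-1)$ is therefore regular and less than $i_k$, and the next regular number exceeds $pi_{k+1}$. Thus
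\begin{equation} \label{theta}
	\phi(\theta_k-1) = p(i_{k+1}-1) \qquad \text{for } \sigma(m) \le k < m.
\end{equation}
For marked $m$, we set $\Sigma_m = \sum_{k=\sigma(m)}^{m-1}\mu_k$.

\begin{lemma} \label{chain}
	Let $m$ be marked, $\sigma = \sigma(m)$, and $b = pi_{\sigma+1}-1$. If $y \in V_{i_m-1}([r]!\,\xi)$, then
	$$
		\rho^my - \Sigma_m \in \rho^{\sigma}V_b(\xi_b) \subseteq V_i.
	$$
\end{lemma}

\begin{proof}
	Put $y_m = y$ and $y_k = \rho y_{k+1} - T^{\theta_k-1}u$ for $\sigma \le k < m$. By \eqref{theta}, Corollary \ref{cancel} and descending induction, $y_k \in V_a(\xi_a)$ with $a = pi_{k+1}-1$. (For $k > \sigma$, this $a$ equals $i_k-1 < p^{n-1}$.) Now $\rho^{\sigma}y_{\sigma} = \rho^my-\Sigma_m$, and $b \ge i_{\sigma}$ because $p \nmid i_{\sigma}$.
\end{proof}

Let $(c,\delta) = (r+1,0)$ if $r < p$, and $(c,\delta) = (2,1)$ if $r = p$, so that $c-1 = \min C$. Let $s \ge 0$ be least with $i < cp^{s+\delta}$. Since $cp^k \notin C$ for all $k$, this inequality is equivalent to $i_{s+\delta} \le c$. For $0 \le m \le s$, define $\kappa_m$ by the first of the following rules that applies.
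\begin{enumerate}
	\item[(1)] If $r = p-1$ and $p^m < i-e < p^{m+1}$, then
	$$
		\kappa_m = \sum_{k=\sigma(m+1)}^m \vartheta_k\mu_k - v, \qquad
		\vartheta_k = \begin{cases} 1 & \text{if } m < n-2, \\ 1+\varphi^{-1}+\cdots+\varphi^{k-m} & \text{if } m = n-2. \end{cases}
	$$
	\item[(2)] If $r = p$ and $i_{m+1}-1 = p^l$ with $l \ge 0$, then $\kappa_m = \Sigma_{m+1} + \rho^{s+1}w$.
	\item[(3)] If $i_m-1$ is regular, then $\kappa_m = \mu_m - a_m\Sigma_m$, where $a_m$ is any integer with $a_m[i_m-1]! \equiv 1 \bmod p$.
	\item[(4)] Otherwise, $\kappa_m = \nu_m$.
\end{enumerate}
In rule (1), we have $m \le n-2 < s$ and $i_{m+1}-1 = e/p^{m+1}$, so $m+1$ is marked. In rule (2), the index $m+1$ is again marked, and we have $s = m+l$ and $i_{s+1} = 2$.

\begin{remark}
	These are the elements $\kappa_{n,m,i}$ of \cite[Section 4.3]{sh}. There $\theta_k$ is written $\theta_k(i)$, and $\sigma(m)$ appears as $\sigma(m,i) = \lfloor \log_p(p^mi_m-i) \rfloor$. The two descriptions of $\sigma(m)$ agree, since the base $p$ digits of $p^mi_m-i$ are the $pi_{k+1}-i_k$ with $k < m$. Our $s$ is also that of \cite{sh}, except that for $i = 1$ the formula given there yields $-1$ and should be read as $0$.
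\end{remark}

\begin{example}
	Take $p = 5$, $n = 3$, $r = 4$ and $i = 124$. Then $s = 2$, and rules (4), (1) and (3) give
	$$
		\kappa_0 = T^{25}u, \quad \kappa_1 = (\rho T^4 + (1+\varphi^{-1})T^{24})u - v, \quad \kappa_2 = (\rho^2+\rho T^4+T^{24})u,
	$$
	with the choice $a_2 = -1$.
\end{example}

\begin{proposition} \label{member}
	Each $\kappa_m$ lies in $V_i$.
\end{proposition}

\begin{proof}
	This is known under rule (4). Under rules (2) and (3), we have respectively
	\begin{align}
		\kappa_m &= -(\rho^{m+1}y-\Sigma_{m+1}), & y &= -\rho^lw \in V_{i_{m+1}-1}(\xi), \label{rule2} \\
		\kappa_m &= a_m(\rho^my-\Sigma_m), & y &= a_m^{-1}T^{\theta_m-1}u \in V_{i_m-1}([r]!\,\xi), \label{rule3}
	\end{align}
	so Lemma \ref{chain} applies.

	Under rule (1), put $\sigma = \sigma(m+1)$, $h = e+p^{m+1}$ and $H_k = x_{h-p^k}-x_{h-p^{k+1}}$. Let $\sigma \le k \le m$. Then $p^{k+1}i_{k+1} = h$, and in particular $h-p^{\sigma} \ge p^{\sigma}i_{\sigma} \ge i$. Since $[r]! \equiv -1 \bmod p$, Lemma \ref{orbit} and \eqref{theta} give
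	$$
		T^{\theta_k-1}u \equiv x_{pi_{k+1}-1} - x_{pi_{k+1}-p} \bmod V_{pi_{k+1}}.
	$$
	Multiply by $\rho^k$ and apply Lemma \ref{actp}. Modulo $V_i$, we obtain $\mu_k \equiv H_k - \varphi^{-1}H'_k$, where $H'_0 = 0$ and
	$$
		H'_k = x_{e+h/p-p^{k-1}} - x_{e+h/p-p^k} \qquad \text{for } k \ge 1.
	$$
	If $m < n-2$, both subscripts are at least $e+e/p \ge h$, so $H_k \equiv \mu_k$. If $m = n-2$, then $e+h/p = h$. Hence $H'_k = H_{k-1}$ for $k \ge 1$ and $H'_{\sigma} \in V_i$, so $H_k \equiv \sum_{j=\sigma}^k \varphi^{j-k}\mu_j$. In either case, summing over $k$ and using \eqref{vcong} gives
	$$
		\sum_{k=\sigma}^m \vartheta_k\mu_k \equiv \sum_{k=\sigma}^m H_k = x_{h-p^{\sigma}} - x_e \equiv v \bmod V_i. \qedhere
	$$
\end{proof}

\subsection{Generating sets} \label{gen}

For $i \in C$ with $i \le p^n$, let $S_i$ be the list $\kappa_0, \ldots, \kappa_s$, followed by $v$ if $r = p-1$ and $i \le e$, and by $p^{\lceil \log_p i \rceil}w$ if $r = p$. All of its members lie in $V_i$. Its length $|S_i|$ is at most $s+2$. It is also at most $n+1$, because $s+\delta \le n$, and $s \le n-1$ if $r = p-1$.

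For $i \in C$ with $i > p^n$, let $\ell$ be least with $i - \ell e \le p^n$, and put $S_i = p^{\ell}S_{i-\ell e}$. By \eqref{power}, multiplication by $p^{\ell}$ is an isomorphism $V_{i-\ell e} \to V_i$. We may therefore assume $i \le p^n$ in all proofs.

Let $W$ be the $A$-submodule of $V_i$ generated by $pV_i$, by $TV_i$, and by those members of $S_i$ whose formulas do not involve $v$.

\begin{lemma} \label{nu}
	We have $\nu_k \in W$ for all $k \ge 0$.
\end{lemma}

\begin{proof}
	Suppose that $\mu_k$ occurs in some $\Sigma_m$ and that $a = i_{k+1}-1 \ge 2$. By \eqref{theta}, we have $\phi(\theta_k-2) = pa-d \ge i_{k+1}$, so $\rho\mu_k \in TA\nu_{k+1} \subseteq W$.

	We deduce that $\rho^{s+1}u \in W$. If $i_s \le r$, then $\kappa_s = \rho^su$. If $i_s > r$ and $r < p$, then $i_s = r+1$ and $\kappa_s = \rho^su - a_s\Sigma_s$. If $i_s > r = p$, then $i_{s+1} = 2$, so $p^{s+2}w \in S_i$ and
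	$$
		\kappa_s = \rho^su + \sum_{k=\sigma(s+1)}^{s-1}\mu_k + \rho^{s+1}w.
	$$
	In the last two cases, $i_{k+1} \ge i_s > 2$ for $k < s$, so multiplying $\kappa_s$ by $\rho$ proves the claim. It follows that $\nu_k \in W$ for $k > s$.

	If rule (2) is used for some $m$, then $i_{s+1} = 2$, so $i_s \le 2p$ and $p^{s+2}w \in S_i$. Since $Tw \in V_p = Ru + R\rho w + V_{2p}$ and $p^{s+1}V_{2p} \subseteq pV_i$, we then have $T\rho^{s+1}w \in W$.

	Now let $m \le s$. Either $\kappa_m = \nu_m$, or $T\kappa_m \in W$ is the sum of $\nu_m$, an $R$-linear combination of the $\nu_k$ with $k < m$, and, under rule (2), the element $T\rho^{s+1}w$. Induction on $m$ completes the proof.
\end{proof}

\begin{theorem} \label{gens}
	For every $i \in C$, the $A$-module $V_i$ is generated by $S_i$, which has at most $n+1$ members.
\end{theorem}

\begin{proof}
	Fix $k \ge 0$, and consider the $R$-submodule
	$$
		M = \{ z \in V_{i_k} \mid p^kz \in W \} + pV_{i_{k+1}}
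	$$
	of $V_{i_k}$. It contains $V_{p^n+1} = pV_{p^{n-1}+1}$. By Lemma \ref{nu}, it contains $T^ju$ whenever $\phi(j) \ge i_k$. We claim that $M$ meets $V_b(\xi_b)$ for every $b \in C$ with $i_k \le b \le p^n$.

	If $b$ is regular, this follows from Lemma \ref{orbit}. If $b = 1$, then $i \le p^k$, so $w \in M$. Otherwise, $b = pa+d$ with $a \in C$. If $a \ge i_{k+1}$, apply Corollary \ref{cancel} to $y = [r]!\,x_a$, noting that both $\rho y$ and $T^ju$ lie in $M$.

	Suppose then that $a < i_{k+1}$. We have $pa < i_k \le pa+d$, so $p \nmid i_k$ and $i_{k+1}-1 = a$. In particular, $k+1$ is marked. If $i_j-1 = pa'+d$ with $a' \in C$, then $p \mid i_j$ and $j+1$ is marked. So there is a first $m > k$ for which $i_m-1$ is regular or is the element $1$ of $C$, and $\sigma(m) = k$. By Lemma \ref{chain}, it suffices to find an element $\rho^my-\Sigma_m$ in $W$ with $y \in V_{i_m-1}([r]!\,\xi)$.

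	If $r = p$ and $i_m-1$ is a power of $p$, then $m-1 \le s$, since $i_{s+2} = 1$. In this case $-\kappa_{m-1}$ is such an element, by \eqref{rule2}. Otherwise, $i_m-1$ is regular, and $m \le s$, since $i_{s+1} \le 2$. If rule (1) or (2) applied to $m$, then $m+1$ would be marked, and the regularity of $i_m-1$ would force $i_m-1 = p(i_{m+1}-1)$. Under rule (1) this gives $i-e \le p^m$, and under rule (2) it makes $i_m-1$ a power of $p$. Both are excluded. So rule (3) applies, and $a_m^{-1}\kappa_m$ is the required element, by \eqref{rule3}. The claim is proved.

	Let $Z = \zp x_{p^n-1}$ if $r = p-1$, and $Z = 0$ otherwise. We have $R\xi_b = \F_q$ for $b \ne p^n-1$, and $R\xi_b + \F_p\xi = \F_q$ for $b = p^n-1$. The claim thus gives $V_{i_k} = M+Z$, and so
	$$
		p^kV_{i_k} \subseteq W + Z + p^{k+1}V_{i_{k+1}}.
	$$
	This holds for all $k$, and $p^kV_1 \subseteq pV_i \subseteq W$ for large $k$. Hence $V_i = W+Z$.

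	For $r = p-1$, it follows that $W$ has index at most $p$ in $V_i$. The norms to $\qp$ of units of $\qp(\zeta)$, and hence those of units of $F$, lie in $1+p^n\zp$ \cite[V.1.8]{neu}. As $N_{F/\qp}$ is trivial on $Au$ and on $TV_i$, it maps $W$ into $1+p^{n+1}\zp$. Exactly one member of $S_i$ involves $v$, and it is $\pm v$ modulo $Au$. It does not lie in $W$, because $N_{E/\qp}(v) \equiv 1+p \bmod p^2$ and so
	$$
		N_{F/\qp}(v) = N_{E/\qp}(v)^e \notin 1+p^{n+1}\zp.
	$$

	For every $r$, then, $S_i$ generates $V_i/(p,T)V_i$. Since $p$ and $T$ lie in the Jacobson radical of $A$, Nakayama's lemma finishes the proof.
\end{proof}

We turn to minimality. For $a = p^ka' \in C$ with $p \nmid a'$, define
$$
	a^* = a+p^{k+1}-1, \qquad z_a = \AH\Bigl(\,\prod_{j=0}^{a-1}\gamma^jt\Bigr) \in V_a(1).
$$
The product inside $\AH$ is Sen's. The point of it is that $\gamma$ multiplies it by $\gamma^at/t$. Since $\gamma^a\zeta/\zeta \in U_{p^{k+1}}$ and $\AH$ is an isometry, we have $\gamma^at/t \in U_{p^{k+1}-1}$. Therefore
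\begin{equation} \label{sen}
	Tz_a \in V_{a^*}, \qquad \text{and } Tz_a = 0 \text{ if } p^{n-1} \mid a.
\end{equation}

\begin{lemma} \label{count}
	For $j \in C$, the set $B_j = \{ a \in C \mid a < j \le a^* \}$ has as many elements as there are integers $k \ge 0$ with $cp^k \le j$.
\end{lemma}

\begin{proof}
	We have $a^*+1 = p^k(a'+p)$ and $a^* \equiv a \bmod d$. So $a \mapsto a^*$ is an injection $C \to C$, whose image consists of those $b$ for which the prime-to-$p$ part of $b+1$ exceeds $p$. The elements of $C$ that it misses are the $cp^k-1$ with $k \ge 0$. As $a < a^*$, the number of $a < j$ with $a^* \ge j$ equals the number of missed elements less than $j$.
\end{proof}

\begin{theorem} \label{mingens}
	For every $i \in C$, any generating set of the $A$-module $V_i$ has at least $|S_i|-1$ elements. In particular, a generating subset of $S_i$ omits at most one member.
\end{theorem}

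\begin{proof}
	By \eqref{cohtriv}, the norm $N_{\Phi}$ takes generators of $V_i$ to generators of the corresponding group for $\qp(\zeta)$. As $|S_i|$ does not depend on $E$, we may assume $E = \qp$. The number of generators is then at least the dimension of the cokernel of $T$ on the finite $\F_p$-vector space $V_i/pV_i$. This equals the dimension of the kernel. So we need $|S_i|-1$ independent elements of $V_i/pV_i$ that are killed by $T$.

	\vspace{1ex}
	{\em Case $i > p^{n-1}$:} Here $pV_i = V_{i+e}$. Since $p^n < i+e < 2p^n$ and $2 \le c \le p$, the set $B_{i+e}$ has $n$ elements. The $z_a$ with $a \in B_{i+e}$ and $a \ge i$ have distinct levels, so they are independent in $V_i/V_{i+e}$, and $T$ kills them there by \eqref{sen}. If all $a \in B_{i+e}$ satisfy $a \ge i$, we are done, as $|S_i| \le n+1$.

	Suppose that $a \in B_{i+e}$ and $a < i$. Then $a^*-a > e$, so $p^{n-1} \mid a$. As $a < p^n$, this forces $a = (c-1)p^{n-1}$, and we still have $n-1$ independent elements. Moreover,
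	$$
		(c-1)p^{n-1} < i \le a^*-e < cp^{n-1}.
	$$
	Hence $s+\delta \le n-1$, and $i > e$ if $r = p-1$. So $|S_i| = s+1+\delta \le n$, as needed.

	\vspace{1ex}
	{\em Case $i \le p^{n-1}$:} It suffices to find $s+1$ elements. Let $B$ be the set of $a \in B_i$ with $pa \ge i$. If $a = p^ka'$ with $p \nmid a'$ and $a' \ge 2$, then $a^* < pa$. So an element of $B_i$ outside $B$ is a power $p^k$ with $p^{k+1} < i < p^{k+2}$. There is at most one such element, and none unless $r = p$. Lemma \ref{count} gives $|B_i| = s+\delta$ if $i > 1$, and $s = 0$ if $i = 1$. Thus $|B| \ge s$.

	By \eqref{sen}, the elements $z = z_{rp^{n-1}}$ and $pz_a$ for $a \in B$ lie in $V_i$, and $T$ maps them into $pV_i$. We check that they are independent modulo $pV_i$.

	The element $z$ lies in $\qp(\mu_p)$ and has level $r$ in that field. If it were a $p$th power in $F$, then by Kummer theory it would lie in $\mu_p \cdot \qp(\mu_p)^{\times p}$. A principal unit in this group has level $1$ or level greater than $p$ in $\qp(\mu_p)$, whereas $2 \le r \le p$. So $z$ is not a $p$th power in $F$.

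	Now suppose that $m_0z + p\sum_{a \in B} m_az_a = py$, with $y \in V_i$ and integers $0 \le m_0, m_a < p$. Then $m_0 = 0$, and $\sum m_az_a - y$ lies in $\mu_p \subseteq U_{p^{n-1}} \subseteq U_i$. Since the $z_a$ have distinct levels less than $i$, every $m_a$ is zero.
\end{proof}

\subsection{Relations} \label{rel}

The theorems above hold for any choices made as in Section \ref{eig}. We close by showing that the choices can be made to satisfy the relations that they have in Sharifi's form \cite[Theorem 4.1.7]{sh} of Greither's presentation. For $r = p$, the last congruence of Lemma \ref{actT} takes the place of the combinatorial argument in \cite[Proposition 3.1.3 and Lemma 3.1.4]{sh}.

\begin{proposition}
	The elements of Section \ref{eig} can be chosen so that
	\begin{align*}
		N_{\Phi}w &= \zeta, & (T-p)w &= (\varphi-1)u && \text{if } r = p, \\
		N_{\Phi}u &= \gamma t/t, & N_{\Gamma}u &= (1-\varphi)\varphi^{n-2}v && \text{if } r = p-1.
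	\end{align*}
\end{proposition}

\begin{proof}
	Let $r = p$. Since $\zeta \in V_1(-1)$, we can use \eqref{cohtriv} to find $w \in -x_1+V_p$ with $N_{\Phi}w = \zeta$. Lemmas \ref{actT} and \ref{actp} give
	$$
		(T-p)w \equiv (\varphi-1)(x_p-x_{2p-1}) \bmod V_{2p}.
	$$
	Both sides are killed by $N_{\Phi}$, so their difference is $(\varphi-1)u'$ with $u' \in V_{2p}$. Then $u = x_p-x_{2p-1}+u'$ satisfies \eqref{ucong} and the relation.

	Let $r = p-1$, and choose $u$ with $N_{\Phi}u = \gamma t/t$, as in Section \ref{eig}. We have $N_{\Gamma} = \sum_{j=1}^{p^{n-1}}\binom{p^{n-1}}{j}T^{j-1}$. If $p^l$ exactly divides $j$, the $j$th coefficient is $p^{n-1-l}$ times a unit, and for $j \in \{1,p\}$ this unit is $1$ modulo $p$. For $j \notin \{1,p\}$, we have $\phi(j-1) \ge p(j-1) > p^ld$, so the $j$th term takes $u$ into $V_{e+1}$. As $\phi(d) = pd$, Lemma \ref{orbit} gives
	$$
		N_{\Gamma}u \equiv p^{n-1}u + p^{n-2}T^du \equiv (\varphi-1)\varphi^{n-2}x_e \bmod V_{e+1}.
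	$$
	By \eqref{vcong}, for any admissible $v$, the element $N_{\Gamma}u - (1-\varphi)\varphi^{n-2}v$ lies in $E \cap V_{e+1} = 1+p^2\mathcal{O}_E$. It is killed by $N_{\Phi}$. The analogue of \eqref{cohtriv} holds for $1+p^2\mathcal{O}_E$, by the same argument, so we can adjust $v$ by an element of this group to make the difference vanish.
\end{proof}

\end{document}
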